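\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
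\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert #1\Bigr\rVert}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}

\title[Ergodic averages along primes]{Ergodic averages along primes without equidistribution hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koutsogiannis and Tsinas compared multiple ergodic averages along Hardy sequences with their counterparts weighted by the modified von Mangoldt function, assuming that each iterate is equidistributed modulo $1$ or is essentially a rational polynomial. We prove this comparison for all Hardy functions of polynomial growth, and more generally for all integer sequences built from them by sums, products and integer parts. It holds for nilpotent group actions, uniformly in the system, and on every subinterval of $[1,N]$ of length at least $N^{5/8+\e}$. In place of equidistribution we show that the uniformity of the primes survives restriction to any set whose indicator does not alternate along long arithmetic progressions. We deduce the two multiple recurrence conjectures of Koutsogiannis and Tsinas and, using a recent theorem of Liu, the norm convergence of generalized polynomial averages along primes.
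\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}

Since Furstenberg's proof of Szemer\'edi's theorem \cite{Fu}, patterns in dense sets of integers have been studied through the averages
\[
 \frac1N\sum_{n=1}^N T_1^{g_1(n)}f_1\cdots T_k^{g_k(n)}f_k .
\]
Here the $T_i$ are invertible measure-preserving transformations of a Lebesgue probability space $(X,\mu)$, the $f_i$ are bounded functions, and the $g_i$ are integer sequences. This article concerns the effect of confining $n$ to the primes.

For polynomial iterates, norm convergence along primes was proved by Wooley and Ziegler \cite{WZ} for one transformation, and by Frantzikinakis, Host and Kra \cite{FHK} for commuting ones. The method of \cite{FHK} is a comparison: once the small primes are accounted for, weighting by the von Mangoldt function does not change the average. Integer parts of real polynomials were treated in \cite{Ko}, and independent fractional powers, by another method, in \cite{Fr22}.

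Koutsogiannis and Tsinas \cite[Theorem 1.1]{KT} extended the comparison to iterates $\floor{a(n)}$, where $a$ has polynomial growth and lies in a Hardy field. They require each such function to satisfy
\begin{equation}\label{E:KT}
 \frac{|a(t)-q(t)|}{\log t}\to\infty\ \text{ for all }q\in\Q[t],
 \quad\text{or}\quad
 a(t)-q(t)\to0\ \text{ for some }q\in\Q[t]+\R .
\end{equation}
Their proof replaces $a$ by a Taylor polynomial on a short interval, and uses \eqref{E:KT} to show that this rarely alters the integer part. Functions such as $t^4+\log t$ and $t^2+\log\log t$ are excluded, and two recurrence problems were left open as a result \cite[Conjectures 1 and 2]{KT}. The argument also does not cover nested integer parts, or more than one function from outside a Hardy field.

Along $\N$, the theory goes well beyond these restrictions. Bergelson, Moreira and Richter \cite{BMR} handle Hardy functions that violate \eqref{E:KT} by means of weighted averages; see \cite{BR} for recent refinements and \cite{DKKST} for commuting transformations. Liu \cite{Liu} has proved norm convergence for generalized polynomial iterates in nilpotent groups. Along primes, recent work includes weighted equidistribution and ergodic theorems \cite{BKS,BMS} and the pointwise ergodic theorem for $\floor{p^c}$ \cite{Fra}. To our knowledge, \cite{KT} has remained the most general comparison theorem for multiple averages with non-polynomial iterates.

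We show that \eqref{E:KT} can be dropped, and that the comparison holds for a ring of sequences which contains all Hardy sequences of polynomial growth and all integer-valued generalized polynomials.

\subsection{Main results}

For $w\in\N$ put $W=\prod_{p\le w}p$. The letter $b$ always denotes an integer in $[1,W]$ coprime to $W$, and
\[
 \La_{w,b}(n)=\frac{\phi(W)}{W}\La(Wn+b),
\]
where $\La$ is the von Mangoldt function.

\subsubsection{Comparison between averaging schemes}

We begin with the statement closest to \cite[Theorem 1.1]{KT}.

\begin{theorem}\label{T:hardy}
Let $a_{ij}$, $1\le i\le k$, $1\le j\le\ell$, be functions of polynomial growth, each belonging to some Hardy field. For all commuting $T_1,\dots,T_k$ and all $f_1,\dots,f_\ell\in L^\infty(\mu)$,
\[
 \lim_{w\to\infty}\limsup_{N\to\infty}\max_b
 \Bignorm{\frac1N\sum_{n=1}^N\bigl(\La_{w,b}(n)-1\bigr)
 \prod_{j=1}^\ell\Bigl(\prod_{i=1}^kT_i^{\floor{a_{ij}(Wn+b)}}\Bigr)f_j}_{L^2(\mu)}=0 .
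\]
\end{theorem}

Our main theorem concerns the following larger class. Values at finitely many $n$ play no role and may be chosen freely.

\begin{definition}\label{D:class}
A function $a\colon(t_0,\infty)\to\R$ is \emph{regular} if there are integers $d,B\ge0$ and a number $\sigma\in(5/8,1)$ such that $a$ is $C^{d+1}$, $a^{(d+1)}(t)=O(t^{-(d+1)\sigma})$, and $a^{(d+1)}$ changes sign at most $B$ times on $[t,t+t^\sigma]$ for all large $t$.

Let $\cG$ be the smallest ring of sequences $\N\to\Z$ with the following two properties.
\begin{enumerate}
\item[(G1)] It contains $\floor{a(n)}$ for every regular function $a$.
\item[(G2)] It contains $\floor{a_1(n)g_1(n)+\dots+a_r(n)g_r(n)}$ whenever $g_1,\dots,g_r\in\cG$ and $a_1,\dots,a_r$ are functions of polynomial growth from a common Hardy field.
\end{enumerate}
\end{definition}

Hardy functions of polynomial growth are regular, by Lemma~\ref{L:hardy}. So are the functions in \cite[Proposition 7.1]{KT}, which include the class of tempered functions studied there, and oscillating functions such as $t^{3/2}\sin(t^{1/4})$. Every expression formed by sums, products and integer parts from functions of polynomial growth in one Hardy field has the form $\sum a_ig_i$ as in (G2). Hence $\cG$ contains all integer-valued expressions of this kind. Examples are the integer-valued generalized polynomials and the sequences $\floor{n^{\sqrt2}}^2$ and $\bigl\lfloor\floor{\sqrt2\,n}\log n\bigr\rfloor$.

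We say that $(X,\mu,T_1,\dots,T_k)$ is a \emph{system of class $c$} if the $T_i$ generate a nilpotent group of class at most $c$. Given $g_{ij}\in\cG$ and $f_1,\dots,f_\ell\in L^\infty(\mu)$, we write
\begin{equation}\label{E:A}
 \cA(n)=\prod_{j=1}^\ell f_j\circ\bigl(T_1^{g_{1j}(n)}\cdots T_k^{g_{kj}(n)}\bigr).
\end{equation}

\begin{theorem}\label{T:main}
Let $k,\ell,c\in\N$, $0<\e<3/8$, and $g_{ij}\in\cG$ for $1\le i\le k$, $1\le j\le \ell$. Then
\[
 \lim_{w\to\infty}\limsup_{N\to\infty}\ \sup\
 \Bignorm{\E_{n\in J}\bigl(\La_{w,b}(n)-1\bigr)\cA(Wn+b)}_{L^2(\mu)}=0 .
\]
The supremum is over all $b$, all intervals $J\subset[1,N]$ with $|J|\ge N^{5/8+\e}$, all systems of class $c$, and all functions $f_j$ bounded by $1$.
\end{theorem}

Theorem~\ref{T:hardy} is a special case, with $c=1$ and $J=[1,N]$. Theorem~\ref{T:main} also confirms the expectation in \cite[Section 7]{KT} that results for several tempered functions, or for mixtures of tempered and Hardy functions, transfer to the primes.

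\begin{remark*}
Some restriction on oscillation and on growth is necessary. Let $s$ be a smooth function with bounded derivatives that equals $-1$ at the primes and $1$ at the other integers. The function $a(t)=e^{-t}s(t)$ meets every requirement of regularity except the one on sign changes. But $-\floor{a(n)}$ is the indicator of the primes, so the comparison fails for the rotation on two points. It also fails for the Hardy sequence $2^n$, as one sees from the rotation by $\sum_p2^{-p-1}$.
\end{remark*}

A comparison for other averaging schemes was asked for in \cite[Section 1.4]{KT}. The next result covers logarithmic and all slower schemes, as well as weights such as $\exp(n^{1/3})$.

\begin{corollary}\label{C:weights}
Let $v\colon\N\to(0,\infty)$ be monotone and put $V(N)=\sum_{n\le N}v(n)$. Assume that $V(N)\to\infty$ and $v(N)N^{5/8+\e}=O(V(N))$ for some $\e>0$. Then, for $\cA$ as in \eqref{E:A},
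\[
 \lim_{w\to\infty}\limsup_{N\to\infty}\max_b
 \Bignorm{\frac1{V(N)}\sum_{n=1}^Nv(n)\bigl(\La_{w,b}(n)-1\bigr)\cA(Wn+b)}_{L^2(\mu)}=0 .
\]
\end{corollary}

\subsubsection{Convergence of ergodic averages along primes}

The comparison describes the prime averages even when they diverge.

\begin{theorem}\label{T:criterion}
For $\cA$ as in \eqref{E:A},
\begin{equation}\label{E:untricked}
 \lim_{w\to\infty}\limsup_{N\to\infty}
 \Bignorm{\frac1{\pi(N)}\sum_{p\le N}\cA(p)-\E_b\ \E_{1\le n\le N/W}\cA(Wn+b)}_{L^2(\mu)}=0 .
\end{equation}
If, for all $w$ and $b$, the averages $\E_{1\le n\le N}\cA(Wn+b)$ converge in $L^2(\mu)$ to a function $F_{w,b}$, then $\frac1{\pi(N)}\sum_{p\le N}\cA(p)$ converges in $L^2(\mu)$ to $\lim_{w\to\infty}\E_bF_{w,b}$.
\end{theorem}

Liu \cite[Theorem 1.1]{Liu} shows that $\E_{1\le n\le N}\cA(n)$ converges in $L^2(\mu)$ for every nilpotent system when the $g_{ij}$ are integer-valued generalized polynomials. That class is invariant under $n\mapsto Wn+b$, so we obtain the following result. It is the only one here that relies on the preprint \cite{Liu}.

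\begin{theorem}\label{T:gp}
Let $T_1,\dots,T_k$ generate a nilpotent group, and let the $g_{ij}$ be integer-valued generalized polynomials. Then $\frac1{\pi(N)}\sum_{p\le N}\cA(p)$ converges in $L^2(\mu)$.
\end{theorem}

\subsubsection{Applications to multiple recurrence and combinatorics}

The next two theorems prove Conjectures 1 and 2 of \cite{KT}, with explicit lower bounds. In both, $\cH$ is an arbitrary Hardy field, $(X,\mu,T)$ is an arbitrary system, and $\mu(A)>0$. Put
\[
 \gamma(m)=\mu(A\cap T^{-m}A\cap\dots\cap T^{-km}A),\qquad
 \bar\gamma=\lim_{N\to\infty}\E_{1\le m\le N}\gamma(m).
\]
This limit exists by \cite{HK} and is positive by \cite{Fu}.

\begin{theorem}\label{T:conj1}
Let $a\in\cH$ have polynomial growth, and assume that $|a(t)-cq(t)|\to\infty$ for all $c\in\R$ and $q\in\Z[t]$. Then, for every $k\in\N$,
\[
 \limsup_{N\to\infty}\frac1{\pi(N)}\sum_{p\le N}
 \mu\bigl(A\cap T^{-\floor{a(p)}}A\cap\dots\cap T^{-k\floor{a(p)}}A\bigr)\ge\bar\gamma>0 .
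\]
\end{theorem}

\begin{theorem}\label{T:conj2}
Let $a_1,\dots,a_k\in\cH$ have polynomial growth. Assume that
\begin{equation}\label{E:indep}
 |c_1a_1(t)+\dots+c_ka_k(t)-q(t)|\to\infty
 \quad\text{for all }(c_1,\dots,c_k)\in\R^k\setminus\{0\},\ q\in\Z[t].
\end{equation}
Then
\[
 \limsup_{N\to\infty}\frac1{\pi(N)}\sum_{p\le N}
 \mu\bigl(A\cap T^{-\floor{a_1(p)}}A\cap\dots\cap T^{-\floor{a_k(p)}}A\bigr)\ge\mu(A)^{k+1}.
\]
\end{theorem}

The corresponding lower limits can vanish, as they do for $a(t)=\log\log t$ and the rotation on two points. Furstenberg's correspondence principle now gives the following.

\begin{corollary}
Let $E\subset\N$ have positive upper density, and let $a$ and $a_1,\dots,a_k$ be as in Theorems~\ref{T:conj1} and~\ref{T:conj2}. The primes $p$ for which $E$ contains a translate of $\{0,\floor{a(p)},\dots,k\floor{a(p)}\}$ have positive upper density relative to the primes. The same holds for the pattern $\{0,\floor{a_1(p)},\dots,\floor{a_k(p)}\}$.
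\end{corollary}

\subsection{Strategy of the proof and organization}

As in \cite{KT}, we work on short intervals and take our information about primes from Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{MSTT}. We do not lift to flows, and we never try to show that fractional parts avoid the integers. Instead we cut each interval into boundedly many pieces on which all iterates are \emph{locally polynomial}. This structure is known for generalized polynomials \cite{To} and is also the basis of \cite{Liu}. On each piece, the average is bounded by a Gowers norm of the restricted weight (Section~\ref{S:local}).

The difficulty is to show that $\La_{w,b}-1$ is still uniform on every piece. Smooth cuts are handled by Fourier expansion, but the jump of the floor function forces one sharp cut. The main new step, Proposition~\ref{P:sharp}, is that a sharp cut along a set $E$ is harmless unless some long progression passes alternately through $E$ and its complement. Roughly, if the primes favoured $E$, then a dense model of the primes in $E$ would overlap the complement of $E$. Szemer\'edi's theorem would then produce such a progression.

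The comparison is proved in Section~\ref{S:main}, and the applications in Section~\ref{S:rest}.

\subsubsection{A simple example}

Consider $\bigl\lfloor\floor{\sqrt2\,n}\log n\bigr\rfloor$ on a short interval, and suppose that we have already passed to a piece where $p(n)=\floor{\sqrt2\,n}$ is locally linear. After a smooth cut, $p(n)\log n$ lies within $1/2$ of an integer-valued local polynomial $q(n)$. The integer part is $q(n)$ on the set $E=\{n: p(n)\log n\ge q(n)\}$ and $q(n)-1$ off it.

We know nothing about the size of $p(n)\log n-q(n)$, so we cannot approximate the indicator of $E$ by continuous functions. However, along a progression inside our piece, $p$ and $q$ agree with ordinary polynomials $P$ and $Q$ of bounded degree. A non-zero function $P(t)\log t-Q(t)$ has boundedly many zeros. Hence no long progression alternates, and Proposition~\ref{P:sharp} applies.

\subsection{Open problems and further directions}

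Two natural strengthenings are not proved here. The first is the analogue of Theorems~\ref{T:conj1} and~\ref{T:conj2} for commuting transformations. Theorem~\ref{T:main} provides the passage to primes in that setting, but as far as we know the required results along $\N$ are open; see \cite[Problem 29]{Fr16}. The second is an almost everywhere form of Theorem~\ref{T:hardy}, for which our qualitative estimates do not suffice.

\subsection{Notational conventions}

We write $\E_{n\in S}$ for the average over a finite set $S$, and $\E f$ for the average of $f$ over $\Z_M=\Z/M\Z$. We put $Tf=f\circ T$, $e(t)=e^{2\pi it}$ and $\T=\R/\Z$. The distance from $t$ to $\Z$ is $\norm t_\T$, and $\supp\psi$ is the set where $\psi\ne0$. Sums over $p$ run over primes.

\section{Background}

\subsection{Hardy fields}

A Hardy field is a field of germs at $+\infty$ of real functions that is closed under differentiation. Its non-zero elements are eventually non-vanishing, and all its elements are eventually monotone. Every Hardy field extends to one containing $\R[t]$, so we assume that ours do. A Hardy field is \emph{shift-invariant} if it is closed under $f(t)\mapsto f(t+u)$ for all $u\in\R$. We need two standard facts.

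\begin{lemma}\label{L:hardy}
Let $\cH$ be a Hardy field.
\begin{enumerate}
\item[(i)] If $a\in\cH$ and $a(t)=O(t^K)$, then $a^{(j)}(t)=O(t^{K-j})$ for every $j$.
\item[(ii)] If $V\subset\cH$ is a real vector space of finite dimension $r$, then there is a half-line on which every non-zero element of $V$ has fewer than $r$ zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $|a'|$ is eventually monotone, $t|a'(t)|/2$ is at most $|a(2t)-a(t)|$ or $|a(t)-a(t/2)|$. This gives the case $j=1$, and we iterate.

(ii) Fix a non-zero $f_0\in V$. The space $\{(f/f_0)':f\in V\}\subset\cH$ has dimension $r-1$. The claim follows from Rolle's theorem by induction on $r$.
\end{proof}

\subsection{Gowers norms and pseudorandom measures}

For $f\colon\Z_M\to\C$ put $\norm f_{U^1}=|\E f|$ and
\[
 \norm f_{U^{s+1}}^{2^{s+1}}=\E_{h\in\Z_M}\norm{f(\cdot+h)\bar f}_{U^s}^{2^s}.
\]
These seminorms increase with $s$. They satisfy the Gowers--Cauchy--Schwarz inequality
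\[
 \Bigl|\E_{n\in\Z_M,\,h\in\Z_M^s}\prod_{\omega\in\{0,1\}^s}f_\omega(n+\omega\cdot h)\Bigr|
 \le\prod_\omega\norm{f_\omega}_{U^s}
\]
for real $f_\omega$. Also, $|f|\le g$ implies $\norm f_{U^s}\le\norm g_{U^s}$, and $|f|\le1$ implies $\norm f_{U^s}^{2^s}\le\E|f|$.

We shall work with sequences of objects indexed by a parameter $m\to\infty$, which is usually suppressed. Let $M=M_m\to\infty$ be prime. A sequence $\nu\colon\Z_M\to[0,\infty)$ is \emph{pseudorandom} if
\[
 \E_{y\in\Z_M^d}\ \prod_{i=1}^r\nu(L_i(y))\to1
\]
for every fixed family $L_1,\dots,L_r$ of non-zero, pairwise non-proportional linear forms with integer coefficients. By expanding products, one sees that $(1+\nu)/2$ is then pseudorandom and that $\norm{\nu-1}_{U^s}\to0$ for all $s$.

\begin{known}[Conlon--Fox--Zhao]\label{K:count}
Let $L\ge3$ and let $\nu$ be pseudorandom. Suppose that $0\le f_j\le\nu$, $0\le F_j\le1$ and $\norm{f_j-F_j}_{U^{L-1}}\to0$ for $0\le j<L$. Then
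\[
 \E_{n,h\in\Z_M}\prod_{j<L}f_j(n+jh)-\E_{n,h\in\Z_M}\prod_{j<L}F_j(n+jh)\to0 .
\]
\end{known}

This is the counting lemma \cite[Theorem 6.5]{CFZ}, applied to the weighted hypergraphs $f_j(\sum_i(j-i)y_i)$ and $F_j(\sum_i(j-i)y_i)$. Their distance in the cut norm is at most $\norm{f_j-F_j}_{U^{L-1}}$.

\begin{known}[Szemer\'edi \cite{Sz}, Varnavides \cite{Va}]\label{K:sz}
If $F\colon\Z_M\to[0,1]$ and $\E_{n,h}\prod_{j<L}F(n+jh)\to0$ for a fixed $L$, then $\E F\to0$.
\end{known}

\subsection{Number theoretic tools}

\begin{known}[{\cite[Theorem 1.7]{MSTT}}]\label{K:mstt}
Fix $\e>0$ and $d,r,C\ge1$, and let $x^{5/8+\e}\le M\le x^{1-\e}$. Let $\Psi_1,\dots,\Psi_r\colon\Z^d\to\Z$ be non-constant affine forms whose linear parts are pairwise independent and bounded by $C$, and whose constant terms are bounded by $Cx$. If $K\subset(x,x+M]^d$ is a convex body on which all $\Psi_i$ are positive, then, as $x\to\infty$,
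\[
 \sum_{y\in K\cap\Z^d}\prod_{i=1}^r\La(\Psi_i(y))=\operatorname{vol}(K)\prod_p\beta_p+o(M^d),
 \qquad
 \beta_p=\E_{y\in\Z_p^d}\prod_{i=1}^r\frac p{p-1}1_{\Psi_i(y)\ne0}.
\]
\end{known}

Fix $\theta\in(5/8,1)$. Given $w$, $b$ and a large integer $x$, put $H=\floor{x^\theta}$ and choose a prime $M\in[4H,8H]$. Regard $I=\{1,\dots,H\}$ as a subset of $\Z_M$, and define
\begin{equation}\label{E:lambda}
 \lambda(n)=\La_{w,b}(x+n)\quad(n\in I),\qquad\lambda(n)=1\quad(n\in\Z_M\setminus I).
\end{equation}

\begin{lemma}\label{L:pseudo}
Let $w_m\to\infty$. There are numbers $X_m$ such that $\lambda$ is pseudorandom for every choice of $x_m\ge X_m$ and $b_m$.
\end{lemma}

\begin{proof}
Fix non-zero, pairwise non-proportional forms $L_1,\dots,L_r$, with $r\ge1$. We claim that, for large $w$,
\begin{equation}\label{E:lfc}
 \limsup_{x\to\infty}\max_b\Bigl|\E_{y\in\Z_M^d}\prod_{i=1}^r(\lambda-1)(L_i(y))\Bigr|=O(1/w).
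\end{equation}
The lemma then follows by writing $\lambda=1+(\lambda-1)$ and diagonalizing over the countably many families of forms.

Represent $y$ by a point of $\{1,\dots,M\}^d$. The product vanishes unless $y$ lies in one of the boundedly many disjoint convex sets
\[
 K_z=\{y\in(0,M]^d: 1\le L_i(y)-z_iM\le H\text{ for all }i\},\qquad z\in\Z^r .
\]
For $S\subset\{1,\dots,r\}$, apply Theorem~\ref{K:mstt} to the forms $W(x+L_i(y)-z_iM)+b$, $i\in S$, after translating $y$ by $(x,\dots,x)$. For $p\le w$ we have $\beta_p=(p/(p-1))^{|S|}$. For $p>w$ the linear parts are non-zero and pairwise independent modulo $p$, so $\beta_p=1+O(p^{-2})$. Thus, for fixed $w$,
\[
 \sum_{y\in K_z\cap\Z^d}\prod_{i\in S}\La_{w,b}(x+L_i(y)-z_iM)
 =\operatorname{vol}(K_z)\bigl(1+O(1/w)\bigr)+o(M^d).
\]
When we sum over $S$ with signs $(-1)^{r-|S|}$, the main terms cancel. This proves \eqref{E:lfc}.
\end{proof}

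\subsection{Nilsequences and averages along the integers}

The results of this subsection are used only for Theorems~\ref{T:conj1} and~\ref{T:conj2}.

A \emph{basic nilsequence} is a sequence $\xi(m)=F(u^mz)$, where $F$ is continuous on a nilmanifold $G/\Gamma$, $u\in G$ and $z\in G/\Gamma$. We may and do take $G$ connected and simply connected \cite{Le05}, so that $u^t$ is defined for real $t$. The averages of $\xi$ over long intervals converge to a mean $\bar\xi$. A \emph{polynomial sequence} of degree at most $D$ in $G$ is a finite product $g(m)=\prod u_i^{p_i(m)}$ with $p_i\in\R[t]$ of degree at most $D$. A \emph{horizontal character} is a continuous homomorphism $\chi\colon G\to\R$ with $\chi(\Gamma)\subset\Z$.

\begin{known}[Leibman \cite{Le05}; Green--Tao {\cite[Section 1 and Theorem 2.9]{GT12}}]\label{K:nil}\
\begin{enumerate}
\item[(i)] For every basic nilsequence $\xi$ there is $r\in\N$ such that, for $0\le i<r$, we have $\xi(rm+i)=F_i(g_i(m)\Gamma_i)$. Here $F_i$ is continuous on a nilmanifold $G_i/\Gamma_i$, and $g_i$ is a polynomial sequence whose orbit is equidistributed in $G_i/\Gamma_i$.
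\item[(ii)] Given $G/\Gamma$, a continuous $F$, a degree $D$ and $\eta>0$, there are a constant $C$ and a finite set of non-trivial horizontal characters with the following property. If $g$ has degree at most $D$ and $|\E_{1\le h\le H}F(g(h)\Gamma)-\int F|>\eta$, then one of these characters satisfies $\chi(g(h))=\sum_j\alpha_j\binom hj$ with $\norm{\alpha_j}_\T\le CH^{-j}$ for all $j\ge1$.
\end{enumerate}
\end{known}

The \emph{nilfactor} $\mathcal Z$ of an ergodic system is the join of its Host--Kra factors. It is an inverse limit of nilsystems \cite{HK}.

\begin{known}[Frantzikinakis {\cite[Proposition 4.1]{Fr10}}]\label{K:char}
Let $p_{j,N}$, $1\le j\le k$, be real polynomials such that all $p_{j,N}$ and all $p_{i,N}-p_{j,N}$ $(i\ne j)$ are non-constant, with leading terms independent of $N$. Let $J_N$ be intervals with $|J_N|\to\infty$, and let $c_{N,n}$ be bounded real numbers. If $T$ is ergodic and one of $f_1,\dots,f_k\in L^\infty(\mu)$ is orthogonal to $\mathcal Z$, then
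\[
 \E_{n\in J_N}c_{N,n}\prod_{j=1}^kT^{\floor{p_{j,N}(n)}}f_j\to0\quad\text{in }L^2(\mu).
\]
\end{known}

A \emph{slow weight} is a positive non-increasing sequence $v$ with divergent sum. The \emph{$v$-averages} of a sequence $B$ are the quotients $\sum_{n\le N}v(n)B(n)/\sum_{n\le N}v(n)$.

\begin{known}[Bergelson--Moreira--Richter {\cite[Theorem B(ii)]{BMR}}]\label{K:bmr}
Let $\mathcal F$ be a finite family of functions of polynomial growth in a shift-invariant Hardy field. There is a slow weight $v$ with the following property. Whenever $a_1,\dots,a_k\in\operatorname{span}\mathcal F$ satisfy \eqref{E:indep}, the $v$-averages of $\prod_iT^{\floor{a_i(n)}}f_i$ converge in $L^2(\mu)$ to $\prod_i\E(f_i\mid\mathcal I(T))$, for every system and all bounded $f_i$.
\end{known}

Here $\mathcal I(T)$ is the invariant $\sigma$-algebra. The weight in \cite{BMR} is the discrete derivative of a function compatible with $\mathcal F$, and such a function is shown there to exist. This derivative is eventually non-increasing or tends to a positive constant, so it can be replaced by a slow weight. Subtracting $1/2$ from each $a_i$ turns the rounding used in \cite{BMR} into the floor.

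\section{Locally polynomial iterates}\label{S:local}

An \emph{$s$-cube} in $C\subset\Z_M$ is a map $\{0,1\}^s\to C$ of the form $\omega\mapsto n+\omega\cdot h$. A function $p\colon C\to\R$ has \emph{degree at most $d$ on $C$} if
\[
 \sum_\omega(-1)^{|\omega|}p(n+\omega\cdot h)=0
\]
for every $(d+1)$-cube in $C$. Equivalently, on every cube in $C$ the function $\omega\mapsto p(n+\omega\cdot h)$ is a multilinear polynomial of degree at most $d$. Indeed, the coefficients of that polynomial are the alternating sums over faces through the vertex $0$. Bounds on the degree therefore pass to subsets and to sums, and they add under products.

Suppose that $C\subset I=\{1,\dots,H\}$ and $M\ge4H$. Then cubes and arithmetic progressions in $C$ are also cubes and progressions of integers. Hence ordinary polynomials of degree at most $d$ have degree at most $d$ on $C$. Conversely, a function of degree at most $d$ on $C$ agrees, along any progression in $C$, with an ordinary polynomial of degree at most $d$. To see this, use cubes with $h_1=\dots=h_{d+1}$.

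The next estimate is a local version of \cite[Lemma 3.5]{FHK}. Its proof is Bergelson's PET induction \cite{Be} in the nilpotent form of Leibman \cite{Le98}, written with Host--Kra cube groups \cite{HK}. A closely related local induction appears in \cite{Liu}.

\begin{proposition}\label{P:pet}
For all $c,d,\ell\in\N$ there is $s\in\N$ with the following property. Let $C\subset\Z_M$, let $p_{ij}\colon C\to\Z$ have degree at most $d$ on $C$, and let $u\colon\Z_M\to\C$ be supported on $C$. Then, for every system of class $c$ and all $f_j$ bounded by $1$,
\[
 \Bignorm{\E_{n\in\Z_M}u(n)\prod_{j=1}^\ell f_j\circ\bigl(T_1^{p_{1j}(n)}\cdots T_k^{p_{kj}(n)}\bigr)}_{L^2(\mu)}\le\norm u_{U^s}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Groups of local polynomial maps.}
Let $G$ be the group generated by the $T_i$. Put $G_0=G$, and for $i\ge1$ let $G_i$ be the $\lceil i/d\rceil$-th term of the lower central series. Then $[G_i,G_j]\subset G_{i+j}$, $G_d=G$, and $G_i$ is trivial for $i>D:=cd$.

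For $g\in G$ and $S\subset\{1,\dots,s\}$, let $g^{[S]}\in G^{\{0,1\}^s}$ equal $g$ at the vertices with $\omega_j=1$ for all $j\in S$, and the identity elsewhere. Let $Q_i^s$ be the group generated by all $g^{[S]}$ with $g\in G_{i+|S|}$. Since $[g^{[S]},g'^{[S']}]=[g,g']^{[S\cup S']}$, the group $Q_i^s$ normalizes $Q_{i+1}^s$. Hence the pairs $(q,q')$ with $q\in Q_i^s$ and $q'q^{-1}\in Q_{i+1}^s$ form a group. When we split $\{0,1\}^{s+1}$ along its last coordinate, this group contains the generators of $Q_i^{s+1}$, and so it contains $Q_i^{s+1}$.

Let $P_i(C)$ be the group of maps $C\to G$ that send every $s$-cube in $C$ into $Q_i^s$, for all $s\ge0$. These groups decrease with $i$ and are compatible with restriction, and $P_{D+1}(C)$ is trivial. With $C_h=C\cap(C-h)$, the previous paragraph gives
\begin{equation}\label{E:deriv}
 g\in P_i(C)\ \Longrightarrow\ g(\cdot+h)g(\cdot)^{-1}\in P_{i+1}(C_h).
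\end{equation}
If $p\colon C\to\Z$ has degree at most $d$, its multilinear expansion on each cube has integer coefficients, so $n\mapsto T_i^{p(n)}$ lies in $P_0(C)$. It therefore suffices to bound
\[
 \Sigma=\Bignorm{\E_nu(n)\prod_{j=1}^\ell f_j\circ g_j(n)}_{L^2(\mu)},\qquad g_1,\dots,g_\ell\in P_0(C).
\]

\emph{Step 2: The induction.}
Maps equal to the identity may be discarded. The \emph{level} of any other $g\in P_0(C)$ is the largest $i$ with $g\in P_i(C)$. Let $\tau_i$ be the number of distinct cosets $P_{i+1}(C)g_j$ among the $g_j$ of level $i$. We call $\tau=(\tau_0,\dots,\tau_D)$ the \emph{type} of the family. By induction on $\tau$ in the lexicographic order, we show that $\Sigma\le\norm u_{U^s}$ for some $s$ depending only on $\tau$ and $\ell$. For $\tau=0$ we can take $s=1$.

Otherwise, relabel so that $g_1$ has the largest level. Expand $\Sigma^2$, compose the integrand with $g_1(n)^{-1}$, and apply the Cauchy--Schwarz inequality. This gives
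\[
 \Sigma^2\le\E_h\Bignorm{\E_nu(n+h)\overline{u(n)}\prod_{j=1}^\ell
 \Bigl(f_j\circ\bigl(g_j(n+h)g_1(n)^{-1}\bigr)\Bigr)\Bigl(\bar f_j\circ\bigl(g_j(n)g_1(n)^{-1}\bigr)\Bigr)}_{L^2(\mu)} .
\]
Fix $h$ with $C_h\ne\emptyset$. If $g_j$ has level $i$, then by \eqref{E:deriv} the two new maps arising from $g_j$ lie in $P_i(C_h)$ and in the coset $P_{i+1}(C_h)g_jg_1^{-1}$. This coset depends only on the old coset $P_{i+1}(C)g_j$. Say that the old coset \emph{collapses} if the new one is trivial. The coset of $g_1$ collapses.

Let $i_0$ be the least level at which some coset collapses. For $i\le i_0$, all new maps of level $i$ arise from old maps of level $i$. So the new type $\tau'$ satisfies $\tau_i'\le\tau_i$ for $i<i_0$ and $\tau'_{i_0}<\tau_{i_0}$. Thus $\tau'<\tau$.

A family of at most $2\ell$ maps has only finitely many possible types. By the induction hypothesis and monotonicity of the Gowers norms, one value $s'$ works for every $h$. H\"older's inequality now gives
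\[
 \Sigma^2\le\E_h\norm{u(\cdot+h)\bar u}_{U^{s'}}\le\norm u_{U^{s'+1}}^2 .
\]
This completes the induction. Finally, take the largest $s$ among the finitely many types of families of $\ell$ maps.
\end{proof}

\section{Uniformity under smooth and sharp cuts}\label{S:cuts}

In this section $\lambda\colon\Z_M\to[0,\infty)$ is any pseudorandom sequence, and $\nu=(1+\lambda)/2$. Sets and functions on $\Z_M$ may depend on $m$. The parameters $d,s,L$ do not.

\begin{definition}
A function $\psi\colon\Z_M\to[0,1]$ is \emph{balanced} if $\norm{(\lambda-1)\psi}_{U^s}\to0$ for every $s$.
\end{definition}

\subsection{Smooth cuts}

\begin{lemma}\label{L:smooth}
Let $\psi$ be balanced, let $\varphi$ have degree at most $d$ on $\supp\psi$, and let $\kappa\colon\T\to[0,1]$ be a fixed continuous function. Then $\psi\cdot\kappa(\varphi)$ is balanced.
\end{lemma}

\begin{proof}
Let $s>d$. Only cubes in $\supp\psi$ contribute to the norms below, so
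\[
 \norm{(\lambda-1)\psi\,e(j\varphi)}_{U^s}=\norm{(\lambda-1)\psi}_{U^s}\to0\qquad(j\in\Z).
\]
Approximate $\kappa$ uniformly within $\eta$ by a trigonometric polynomial. The error contributes at most $\eta\norm{\lambda+1}_{U^s}=\eta(2+o(1))$. Now let $\eta\to0$.
\end{proof}

\subsection{A dense model}

We need a form of the dense model theorem of Green and Tao \cite{GT08} in which the model stays below $\psi$. The first half of the proof is the duality argument of \cite{Go,RTTV}. The second half is the densification argument of \cite{CFZ}, in the form used in \cite{DK}.

\begin{lemma}\label{L:dense}
Let $\psi$ be balanced, let $0\le f\le\lambda\psi$, and let $s\ge2$. There is $F$ with $0\le F\le\psi$ and $\norm{f-F}_{U^s}\to0$.
\end{lemma}

\begin{proof}
Let $\cD$ be the convex hull of the functions
\[
 n\mapsto\E_{h\in\Z_M^s}\prod_{\omega\ne0}f_\omega(n+\omega\cdot h),\qquad f_\omega\colon\Z_M\to[-1,1].
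\]
This set is compact and symmetric, and it contains $1$. It is closed under products: in a product of two such averages over $h$ and $h'$, substitute $h'=h+h''$ and fix $h''$. Every $D\in\cD$ satisfies $|D|\le1$, and $|\E gD|\le\norm g_{U^s}$ for all real $g$.

Write $D_+=\max(D,0)$. By the minimax theorem,
\[
 \min_{0\le F\le\psi}\ \max_{D\in\cD}\E(f-F)D
 =\max_{D\in\cD}\bigl(\E fD-\E\psi D_+\bigr)
 \le\max_{D\in\cD}\E(\lambda-1)\psi D_+ .
\]
Approximate $t\mapsto\max(t,0)$ within $\eta$ on $[-1,1]$ by a polynomial. The right side is then at most $O_\eta(\norm{(\lambda-1)\psi}_{U^s})+\eta\E(\lambda+1)$, so it tends to $0$. Choose a minimizing $F$ and put $u=(f-F)/2$. Then $|u|\le\nu$ and $\sup_{D\in\cD}|\E uD|\to0$.

We claim that
\begin{equation}\label{E:cube}
 \E_{n,h}u(n)\prod_{\omega\ne0}f_\omega(n+\omega\cdot h)\to0
\end{equation}
whenever $r$ of the real functions $f_\omega$ are bounded in absolute value by $\nu$ and the others by $1$. Taking every $f_\omega$ equal to $u$ will then prove the lemma. We have just established the case $r=0$.

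Let $r\ge1$, and choose a vertex $\omega_0\ne0$ whose function is bounded by $\nu$. Write the left side of \eqref{E:cube} as $\E f_{\omega_0}D$. Here $D(n)$ is the average of the product of the other $2^s-1$ functions over the cubes whose vertex $\omega_0$ is $n$. Define $D^*$ in the same way, with each function replaced by its majorant $\nu$ or $1$. Then $|D|\le D^*$, and $\E(D^*-1)^2\to0$ by pseudorandomness. By Cauchy--Schwarz,
\[
 |\E f_{\omega_0}D|^2\le(\E\nu)\bigl(\E(\nu-1)D^2+\E D^2\bigr).
\]

The quantity $\E(\nu-1)D^2$ is an average over two $s$-cubes with a common vertex. It is therefore an average over $2s$-cubes with the function $1$ at the unused vertices. By the Gowers--Cauchy--Schwarz inequality it is $O(\norm{\nu-1}_{U^{2s}})=o(1)$.

Let $\tilde D$ be the truncation of $D$ to $[-1,1]$. Since $|D-\tilde D|\le|D^*-1|$, we have $\E D^2=\E\tilde DD+o(1)$. Finally, $\E\tilde DD$ has the form \eqref{E:cube} with $r-1$ in place of $r$, so it tends to $0$ by induction.
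\end{proof}

\subsection{Sharp cuts}

An arithmetic progression \emph{alternates} with respect to a set $E$ if exactly one of any two consecutive terms lies in $E$.

\begin{proposition}\label{P:sharp}
Let $\psi$ be balanced, $E\subset\Z_M$ and $L\ge3$. Suppose that no $L$-term progression in $\supp\psi$ alternates with respect to $E$. Then $\psi1_E$ and $\psi1_{E^c}$ are balanced.
\end{proposition}

\begin{proof}
Fix $s\ge L$, and put $f=\lambda\psi1_E$ and $f'=\lambda\psi1_{E^c}$. Lemma~\ref{L:dense} provides $F$ with $0\le F\le\psi$ and $\norm{f-F}_{U^s}\to0$. Let $F'=\psi-F$. Since
\[
 f'-F'=(\lambda-1)\psi-(f-F),
\]
we also have $\norm{f'-F'}_{U^s}\to0$.

By hypothesis,
\[
 \E_{n,h}\ \prod_{\substack{0\le j<L\\ j\text{ even}}}f(n+jh)
 \prod_{\substack{0\le j<L\\ j\text{ odd}}}(\psi1_{E^c})(n+jh)=0 .
\]
The functions $f$ and $\psi1_{E^c}$ are bounded by $2\nu$. By Theorem~\ref{K:count}, applied after dividing all functions by $2$, the same average with $F$ in place of $f$ tends to $0$. Both $F$ and $\psi1_{E^c}$ dominate $F1_{E^c}$. Hence the $L$-term progression average of $F1_{E^c}$ tends to $0$, and Theorem~\ref{K:sz} gives $\E F1_{E^c}\to0$.

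The same argument with $f'$, $F'$ and $\psi1_E$ gives $\E F'1_E\to0$. Now
\[
 F-\psi1_E=F1_{E^c}-F'1_E .
\]
This function is bounded by $1$ and tends to $0$ in $L^1$, so it tends to $0$ in $U^s$. Therefore $\norm{(\lambda-1)\psi1_E}_{U^s}=\norm{f-\psi1_E}_{U^s}\to0$. The claim for $E^c$ follows by subtraction.
\end{proof}

\subsection{Taking integer parts}

Let $I=\{1,\dots,H\}\subset\Z_M$, with $M\ge4H$.

\begin{proposition}\label{P:round}
Let $\psi$ be balanced and supported in $I$, let $\varphi\colon\supp\psi\to\R$, and put $\rho=2^{-d-2}$. Suppose that, for some $L\ge3$ and all large $m$:
\begin{enumerate}
\item[(a)] $|\varphi-\varphi_0|\le\rho$ for some $\varphi_0$ of degree at most $d$ on $\supp\psi$;
\item[(b)] for every real polynomial $p$ of degree at most $d$, no $L$-term progression in $\supp\psi$ alternates with respect to $\{\varphi\ge p\}$.
\end{enumerate}
Then $\psi$ is a sum of $O_d(1)$ balanced functions, and $\floor\varphi$ has degree at most $d$ on the support of each.
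\end{proposition}

\begin{proof}
Take a finite continuous partition of unity on $\T$ whose members are supported on arcs of length $\rho$. Let $\kappa$ be a member, supported on the image of $[\alpha,\alpha+\rho]$. By Lemma~\ref{L:smooth}, $\psi'=\psi\cdot\kappa(\varphi_0)$ is balanced. It suffices to split $\psi'$ into two suitable pieces.

For $n\in\supp\psi'$, let $q(n)$ be the integer with $\varphi_0(n)-q(n)\in[\alpha,\alpha+\rho]$. The alternating sum of $q$ over a $(d+1)$-cube in $\supp\psi'$ is an integer of absolute value at most $2^d\rho<1$. So $q$ has degree at most $d$ on $\supp\psi'$.

By (a), $\varphi-q$ takes values in $[\alpha-\rho,\alpha+2\rho]$. This interval lies in $[z-1,z+1)$, where $z=\floor{\alpha+2\rho}$. Put
\[
 E=\{n\in\supp\psi':\varphi(n)\ge q(n)+z\}.
\]
Then $\floor\varphi=q+z$ on $E$, and $\floor\varphi=q+z-1$ on the rest of $\supp\psi'$.

Along any progression in $\supp\psi'$, the function $q+z$ agrees with a real polynomial of degree at most $d$. By (b), no $L$-term progression in $\supp\psi'$ alternates with respect to $E$. Proposition~\ref{P:sharp} shows that $\psi'1_E$ and $\psi'1_{E^c}$ are balanced.
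\end{proof}

\section{The main comparison}\label{S:main}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The sequences $g_{ij}$ are obtained by finitely many ring operations and applications of (G1) and (G2). Choose $\theta\in(5/8,5/8+\e)$ smaller than the exponent $\sigma$ of every regular function that is used. Note that all sequences in $\cG$ have polynomial growth.

\subsection*{Step 1: Passing to short intervals}
With $H=\floor{x^\theta}$, let
\[
 \Delta(w)=\limsup_{x\to\infty}\ \sup\
 \Bignorm{\E_{x<n\le x+H}\bigl(\La_{w,b}(n)-1\bigr)\cA(Wn+b)}_{L^2(\mu)},
\]
where the supremum is over $b$, the system and the functions.

Fix $w$ and a large $x_0$. Every interval $J\subset[1,N]$ is a disjoint union of intervals $(x,x+\floor{x^\theta}]$ with $x\ge x_0$, together with at most $x_0+N^\theta+1$ further integers. These integers contribute $O_{w,x_0}(N^\theta\log N)=o(N^{5/8+\e})$ to the sum over $J$. So the upper limit in Theorem~\ref{T:main} is at most $\Delta(w)$, and it suffices to show that $\Delta(w)\to0$.

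Suppose not. Then there are $\eta>0$ and $w_m\to\infty$ for which we can choose $x_m$ as large as we like, together with $b_m$, systems and functions, so that the norm above is at least $\eta$. Take $x_m\ge\max(X_m,e^{W_m})$, where $X_m$ comes from Lemma~\ref{L:pseudo}. Define $M$, $I$ and $\lambda$ as in \eqref{E:lambda}. Then $\lambda$ is pseudorandom. Since $(\lambda-1)1_I=\lambda-1$, the function $1_I$ is balanced.

Put $t_0=Wx+b$ and $t(n)=t_0+Wn$ for $n\in I$. These points lie in $[t_0,t_0+WH]$, and
\begin{equation}\label{E:length}
 WH\le t_0^{\theta+o(1)},
\end{equation}
because $W\le\log x$. Our assumption implies
\begin{equation}\label{E:contra}
 \Bignorm{\E_{n\in\Z_M}(\lambda(n)-1)1_I(n)\cA(t(n))}_{L^2(\mu)}\ge\eta/8 .
\end{equation}

\subsection*{Step 2: Making the iterates locally polynomial}
Call a sequence $g$ \emph{good} if every balanced function supported in $I$ is a sum of boundedly many balanced functions, on the support of each of which $g(t(n))$ has bounded degree. Here bounded means independently of $m$. By decomposing repeatedly, we obtain a single decomposition that serves any finite set of good sequences. Hence the good sequences form a ring. We check that the applications of (G1) and (G2) produce good sequences.

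\smallskip
\emph{Case 1: $g=\floor a$, with $a$ regular.}
Let $d,B,\sigma$ be as in Definition~\ref{D:class}. We apply Proposition~\ref{P:round} to $\varphi(n)=a(t(n))$. By \eqref{E:length}, the Taylor polynomial of $a$ of degree $d$ at $t_0$ approximates $a$ on $[t_0,t_0+WH]$ with error $O\bigl((WHt_0^{-\sigma})^{d+1}\bigr)=o(1)$. This gives (a).

For (b), let $L=(B+2)(d+2)$. Suppose that $p$ has degree at most $d$, and that $a-p$ is alternately non-negative and negative at points $\tau_j=\tau_0+jh$, $0\le j<L$, of $[t_0,t_0+WH]$, with $h>0$. By the mean value theorem for finite differences,
\[
 \sum_{i=0}^{d+1}(-1)^{d+1-i}\binom{d+1}{i}(a-p)(\tau_{j+i})=h^{d+1}a^{(d+1)}(\zeta_j)
\]
for some $\zeta_j\in(\tau_j,\tau_{j+d+1})$. The non-zero terms on the left all have the same sign, and there is at least one such term. This sign alternates with $j$.

Let $D$ be the odd number in $\{d+1,d+2\}$, and take $j=0,D,\dots,(B+1)D$. The corresponding $\zeta_j$ increase, and they exhibit $B+1$ sign changes of $a^{(d+1)}$ in $[t_0,t_0+t_0^\sigma]$. This contradicts regularity. So (b) holds and $g$ is good.

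\smallskip
\emph{Case 2: $g=\floor{\sum_{i=1}^ra_ig_i}$ as in {\rm(G2)}, with all $g_i$ good.}
After a first decomposition, we may work with a balanced $\psi$ on whose support every $g_i(t(n))$ has degree at most $d_0$. Put $\varphi(n)=\sum_ia_i(t(n))g_i(t(n))$.

Choose $K$ such that all $a_i$ and $g_i$ are $O(t^K)$, and then $D$ with $(D+1)(1-\theta)>2K$. Let $\varphi_0$ be obtained from $\varphi$ by replacing each $a_i$ with its Taylor polynomial of degree $D$ at $t_0$. Then $\varphi_0$ has degree at most $d=d_0+D$ on $\supp\psi$. By Lemma~\ref{L:hardy}(i) and \eqref{E:length},
\[
 |\varphi-\varphi_0|=O\bigl(t_0^{2K}(WH/t_0)^{D+1}\bigr)=o(1).
\]
This gives (a).

For (b), let $V$ be the real span of the functions $t^j$ and $t^ja_i(t)$ with $0\le j\le d$ and $1\le i\le r$. This is a finite-dimensional subspace of a Hardy field, and it does not depend on $m$. Along a progression in $\supp\psi$, each $g_i(t(n))$ agrees with a polynomial in $t(n)$ of degree at most $d_0$. So, for any polynomial $p$ of degree at most $d$, the function $\varphi-p$ agrees there with $f(t(n))$ for some $f\in V$.

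Suppose that the progression has $L=2\dim V+2$ terms and alternates. Then $f\ne0$, and $f$ is negative at $\dim V+1$ of the terms. Between two consecutive such terms, $f$ has a zero. Thus $f$ has at least $\dim V$ zeros beyond $t_0$, which contradicts Lemma~\ref{L:hardy}(ii) for large $m$. So (b) holds and $g$ is good.

\subsection*{Step 3: Using the uniformity bounds}
By Step 2, all the $g_{ij}$ are good. Hence $1_I=\psi_1+\dots+\psi_R$, where each $\psi_r$ is balanced and every $g_{ij}(t(n))$ has degree at most $d$ on $\supp\psi_r$. The numbers $R$ and $d$ do not depend on $m$. By Proposition~\ref{P:pet}, there is $s=s(c,d,\ell)$ such that the left side of \eqref{E:contra} is at most
\[
 \sum_{r=1}^R\norm{(\lambda-1)\psi_r}_{U^s}.
\]
This tends to $0$, which contradicts \eqref{E:contra}.
\end{proof}

\section{Proofs of the remaining theorems}\label{S:rest}

\subsection{Weighted averages and convergence}

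We may assume that the $f_j$ are bounded by $1$.

\begin{proof}[Proof of Corollary~\ref{C:weights}]
We may take $\e<3/8$. Fix $\eta>0$ and a large $w$, and let $S(J)$ be the sum of $(\La_{w,b}(n)-1)\cA(Wn+b)$ over $n\in J$. By Theorem~\ref{T:main} with $\e/2$ in place of $\e$, and the trivial bound for short intervals,
\[
 \norm{S([1,x])}_{L^2(\mu)}\le\eta x+O_w(1),\qquad
 \norm{S([x,N])}_{L^2(\mu)}\le\eta(N-x+1)+O_w(N^{5/8+\e/2}\log N).
\]
If $v$ is non-increasing, then on $[1,N]$ it is a non-negative combination of the functions $1_{[1,x]}$, with coefficients summing to $v(1)$. If $v$ is non-decreasing, it is such a combination of the functions $1_{[x,N]}$, with coefficients summing to $v(N)$. In both cases the weighted sum has norm at most $\eta V(N)+o(V(N))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
By the prime number theorem, the average over primes differs by $o(1)$ from $\frac1N\sum_{n\le N}\La(n)\cA(n)$. The terms with $(n,W)>1$ contribute $O_w(N^{-1}\log N)$. Splitting the others into residue classes modulo $W$, we obtain
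\[
 \E_b\ \E_{1\le n\le N/W}\La_{w,b}(n)\cA(Wn+b)+o(1).
\]
Now \eqref{E:untricked} follows from Theorem~\ref{T:main}.

If the limits $F_{w,b}$ exist, then the prime averages are eventually within $\eta_w$ of $\E_bF_{w,b}$, where $\eta_w\to0$. So they form a Cauchy sequence, and their limit is $\lim_w\E_bF_{w,b}$.
\end{proof}

\subsection{Progressions with a Hardy common difference}

Both recurrence theorems go through the following lemma.

\begin{lemma}\label{L:transfer}
Let $g_1,\dots,g_k\in\cG$, and put $\alpha(n)=\mu(A\cap T^{-g_1(n)}A\cap\dots\cap T^{-g_k(n)}A)$. Suppose that for every $w$ there is a slow weight $v$ such that, for all $b$, the $v$-averages of $\alpha(Wn+b)$ converge to a limit that is at least $\alpha_0$. Then
\[
 \limsup_{N\to\infty}\frac1{\pi(N)}\sum_{p\le N}\alpha(p)\ge\alpha_0 .
\]
\end{lemma}

\begin{proof}
By summation by parts, the $v$-averages of a bounded sequence are convex combinations of its Ces\`aro averages, and the coefficient of each fixed Ces\`aro average tends to $0$. Hence $\limsup_N\E_b\E_{1\le n\le N}\alpha(Wn+b)\ge\alpha_0$ for every $w$. Now apply \eqref{E:untricked} with $f_j=1_A$, and integrate over $A$.
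\end{proof}

To use it, we need a limit formula along $\N$ for functions that drift slowly away from a polynomial. We start with nilsequences.

\begin{lemma}\label{L:shift}
Let $\xi$ be a basic nilsequence and let $q\in\Z[t]$ be non-constant. There is a periodic sequence $\xi^*$ with mean $\bar\xi$ such that
\[
 \sup_{y\in\Z}\Bigl|\E_{n\in J}(\xi-\xi^*)(q(n)+y)\Bigr|\to0
\]
as the length of the interval $J$ tends to infinity.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{K:nil}(i) and put $\xi^*(rm+i)=\int F_i$. Split $J$ into residue classes modulo $r$. It then suffices to show that
\[
 \E_{1\le h\le H}F\bigl(g(q_1(N+h)+y)\Gamma\bigr)\to\int F\qquad(H\to\infty)
\]
uniformly in $N,y\in\Z$, where $g$ is a fixed polynomial sequence with equidistributed orbit and $q_1\in\Z[t]$ is a fixed non-constant polynomial.

Let $\chi$ be a non-trivial horizontal character. By equidistribution, the real polynomial $\chi\circ g$ has an irrational non-constant coefficient. Let $j$ be the largest index of such a coefficient, and let $Q$ be a common denominator of the higher coefficients. Modulo an integer-valued polynomial, $Q\chi(g(q_1(N+h)+y))$ is a polynomial in $h$ of degree $j\deg q_1$. Its leading coefficient is irrational and independent of $N$ and $y$. So $\chi$ cannot satisfy the conclusion of Theorem~\ref{K:nil}(ii) once $H$ is large in terms of $\chi$ and $C$. Only finitely many characters occur there, and the lemma follows.
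\end{proof}

\begin{proposition}\label{P:slow}
Let $a=cq+x$, where $c\in\R$, $q\in\Z[t]$, and $x$ belongs to a Hardy field, with $|x(t)|\to\infty$ and $x(t)=o(t)$. Let $v$ be a slow weight with $v(n)=|x'(n)|$ for large $n$. Then the $v$-averages of $\gamma(\floor{a(n)})$ converge to $\bar\gamma$.
\end{proposition}

\begin{proof}
For $\delta>0$ and $y\in\delta\Z$, let $J_y=\{n:y\le x(n)<y+\delta\}$. We only consider $y$ far out in the direction in which $x$ diverges. Since $x'\to0$ monotonically, the $J_y$ are consecutive intervals, each of $v$-mass $\delta+o(1)$. The $v$-average over $J_y$ is a convex combination of ordinary averages over initial segments of $J_y$. Segments shorter than a fixed $H$ receive total coefficient $O_\delta(H\max_{J_y}v)=o(1)$. We obtain the following principle.
\begin{enumerate}
\item[$(*)$] Let $B$ be a bounded sequence in a normed space, and let $\Phi$ be a bounded function on $\delta\Z$ with mean $\bar\Phi$ in both directions. Suppose that $\norm{\E_{n\in J}B(n)-\Phi(y)}\le\eta$ for all intervals $J\subset J_y$ with $|J|\ge H$. Then the $v$-averages of $B$ are eventually within $2\eta$ of $\bar\Phi$.
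\end{enumerate}
If $cq$ is constant, absorb it into $x$ and apply $(*)$ with $\delta=1$ and $\Phi=\gamma$, noting that $\gamma(-m)=\gamma(m)$. Assume from now on that $cq$ is not constant.

\smallskip
\emph{Step 1: Nilflows.}
Let $\Xi(t)=F(u^tz)$, $t\in\R$, with $F$ continuous on a nilmanifold. This function is uniformly continuous and has a mean $\bar\Xi$. We claim that the $v$-averages of $\Xi(a(n))$ tend to $\bar\Xi$.

Given $\eta>0$, choose $\delta=|c|/R$ with $R\in\N$ so large that $\Xi$ varies by at most $\eta$ on intervals of length $\delta$. Write $y\in\delta\Z$ as $cy'+s$, with $y'\in\Z$ and $s\in\{0,\delta,\dots,(R-1)\delta\}$. On $J_y$, the number $\Xi(a(n))$ is within $\eta$ of $\xi_s(q(n)+y')$, where $\xi_s(m)=\Xi(cm+s)$ is a basic nilsequence.

Let $r$ be a common period of the sequences $\xi_s^*$ from Lemma~\ref{L:shift}, and put
\[
 \Phi(y)=\E_{1\le n\le r}\xi_s^*(q(n)+y').
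\]
By that lemma, the average of $\Xi(a(n))$ over any sufficiently long $J\subset J_y$ is within $2\eta$ of $\Phi(y)$. The function $\Phi$ is periodic, with mean $\E_s\bar\xi_s$. This is the mean of $\Xi$ over $\delta\Z$, so it is within $\eta$ of $\bar\Xi$. The claim follows from $(*)$.

\smallskip
\emph{Step 2: Nilsequences.}
Let $\xi(m)=F(u^mz)$. Choose a continuous $\kappa\colon\T\to[0,1]$ that vanishes near $0$ and has $\int\kappa\ge1-\eta$. The function
\[
 \Xi(t)=\kappa(t)\xi(\floor t)=\kappa(t)F(u^{-\{t\}}u^tz)
\]
is of the kind treated in Step 1, on the nilmanifold $G/\Gamma\times\T$. So is $1-\kappa(t)$. We have $\bar\Xi=\bar\xi\int\kappa$ and $|\xi(\floor t)-\Xi(t)|\le\norm F_\infty(1-\kappa(t))$. Applying Step 1 to both functions and letting $\eta\to0$, we see that the $v$-averages of $\xi(\floor{a(n)})$ tend to $\bar\xi$.

\smallskip
\emph{Step 3: General systems.}
By the ergodic decomposition and dominated convergence, we may assume that $T$ is ergodic. Suppose that one of the bounded functions $f_1,\dots,f_k$ is orthogonal to $\mathcal Z$. Take $\delta=1$. For $n\in J_y$ we have
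\[
 j\floor{a(n)}=\floor{j(cq(n)+y)}+e_j(n),\qquad|e_j(n)|\le k+1 .
\]
Split the sum according to the value of $(e_1(n),\dots,e_k(n))$, and use the indicators of these cases as the weights in Theorem~\ref{K:char}. The polynomials $j(cq+y_N)$ satisfy the hypotheses of that theorem for any sequence $y_N$. Hence the average of $\prod_jT^{j\floor{a(n)}}f_j$ over $J\subset J_y$ tends to $0$ in $L^2(\mu)$ as $|J|\to\infty$, uniformly in $y$. By $(*)$, the $v$-averages of this product tend to $0$. Theorem~\ref{K:char} also shows that the Ces\`aro averages of $\prod_jT^{jm}f_j$ tend to $0$.

We may therefore replace $1_A$ by $\E(1_A\mid\mathcal Z)$, both in the $v$-averages and in $\bar\gamma$. After an approximation in $L^2(\mu)$, we may replace it by a continuous function $f\colon G/\Gamma\to[0,1]$ on a nilsystem factor. For each point $z$, the sequence $m\mapsto\prod_{j=0}^kf(T^{jm}z)$ is a basic nilsequence. Apply Step 2 and integrate over $z$.
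\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conj1}]
Suppose first that $a-cq$ is never $o(t)$, for $c\in\R$ and $q\in\Z[t]$. Then $|a(t)-cq(t)|/\log t\to\infty$ for all such $c$ and $q$. Under this condition, \cite[Theorem 1.3]{KT} states that the averages of $\prod_jT^{j\floor{a(p)}}f_j$ over primes have the same $L^2$ limit as the averages of $\prod_jT^{jn}f_j$. So the limit in the theorem exists and equals $\bar\gamma$.

Otherwise $a=cq+x$ as in Proposition~\ref{P:slow}. Each function $a(Wt+b)$ has the same form, so the averages of $\gamma(\floor{a(Wn+b)})$ with weight $|x'(Wn+b)|$ tend to $\bar\gamma$. Since $|x'|$ eventually decreases, this weight differs from $|x'(Wn)|$ by a summable sequence. A single slow weight therefore works for all $b$, and Lemma~\ref{L:transfer} applies.
\end{proof}

\subsection{Independent Hardy functions}

Theorem~\ref{K:bmr} assumes shift-invariance, whereas \cite[Conjecture 2]{KT} does not. A small perturbation closes this gap.

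\begin{lemma}\label{L:perturb}
Let $a_1,\dots,a_k$ be functions of polynomial growth in a Hardy field. There are $\tilde a_1,\dots,\tilde a_k$ in a shift-invariant Hardy field with $a_i-\tilde a_i\to0$.
\end{lemma}

\begin{proof}
Let $K$ be the Hardy field generated over $\R(t)$ by the $a_i$ and their derivatives. By l'H\^opital's rule, each non-zero $f\in K$ has an exponent $\lim\log|f(t)|/\log t\in[-\infty,\infty]$. Let $\Sigma$ be the $\Q$-span of the finite exponents. Elements with finite, $\Q$-independent exponents are algebraically independent over $\R$, so $\Sigma$ is countable. Choose numbers $\beta_{i,r}\in[r,r+1]$, for $i\le k$ and $r\in\N$, that are $\Q$-independent modulo $\Sigma$. Put
\[
 \tilde a_i(t)=a_i(t)+\sum_{r=1}^\infty t^{-\beta_{i,r}} .
\]

Let $Q$ be a non-zero polynomial over $\R[t]$ in finitely many variables $X_{i,j,u}$. Let $\tilde Q(t)$ be the result of substituting $\tilde a_i^{(j)}(t+u)$ for $X_{i,j,u}$. We show that $\tilde Q$ is eventually non-vanishing. The quotients of such functions then form the required field. We may assume that $Q$ has degree $D\ge1$ in the $X_{i,j,u}$.

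Call a germ \emph{flat} if it is $O(t^{-R})$ for all $R$. Let $\cS$ be the ring of germs of polynomial growth that, for every $R$, agree with an element of $K$ up to $O(t^{-R})$. A non-flat element of $\cS$ is asymptotic to an element of $K$, so it has an exponent in $\Sigma$. By Taylor's theorem and Lemma~\ref{L:hardy}(i), $\cS$ contains every $a_i^{(j)}(t+u)$. It also contains the functions
\[
 z_{j,u}(\beta,t)=t^\beta\frac{d^j}{dt^j}(t+u)^{-\beta}
 =(-\beta)(-\beta-1)\cdots(-\beta-j+1)\,(t+u)^{-j}(1+u/t)^{-\beta}.
\]

Truncate the series at $r=R$ and expand in the monomials $t^{-\alpha\cdot\beta}=\prod_{i,r}t^{-\alpha_{i,r}\beta_{i,r}}$. This gives a finite sum
\[
 \tilde Q(t)=\sum_\alpha f_\alpha(t)\,t^{-\alpha\cdot\beta}+O(t^{C-R}),
\]
where $C$ and the coefficients $f_\alpha\in\cS$ do not depend on $R$. The numbers $\alpha\cdot\beta$ are distinct modulo $\Sigma$, so the non-flat terms have distinct exponents. If some $f_\alpha$ is not flat, then for large $R$ a single term dominates, and we are done.

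To find such an $\alpha$, let $Q_D$ be the homogeneous part of $Q$ of degree $D$. Fix $t_1>\max|u|$ at which the coefficients of $Q_D$ do not all vanish. Let $Z_{i,r}(t)$ be the vector with entry $z_{j,u}(\beta_{i,r},t)$ in position $(i,j,u)$, and with zeros in the positions that have another first index. If $\alpha$ is the indicator of $D$ distinct pairs $(i_1,r_1),\dots,(i_D,r_D)$, then $f_\alpha$ is $D!$ times the symmetric multilinear form of $Q_D$, evaluated at $Z_{i_1,r_1},\dots,Z_{i_D,r_D}$. This is a Laurent series in $1/t$ that converges for $t>\max|u|$. If it is flat, it vanishes at $t_1$.

As $i$ varies and $r$ ranges over any infinite set, the vectors $Z_{i,r}(t_1)$ span the whole space. Otherwise a non-trivial sum $\sum_up_u(\beta)(1+u/t_1)^{-\beta}$, with polynomials $p_u$, would have arbitrarily large zeros $\beta$. This is impossible, because one of its terms dominates. Choosing $r_1,\dots,r_D$ from $D$ disjoint infinite sets, we therefore find $\alpha$ with $f_\alpha(t_1)\ne0$.
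\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conj2}]
Take $\tilde a_i$ from Lemma~\ref{L:perturb}, lying in a shift-invariant Hardy field $\cH'$, and fix $w$. The finite family of all functions $\tilde a_i(Wt+b)$ lies in the shift-invariant Hardy field $\{f(Wt):f\in\cH'\}$. Let $v$ be the slow weight that Theorem~\ref{K:bmr} provides for this family.

By scaling, \eqref{E:indep} holds for all $q\in\Q[t]$. It therefore holds for the tuple $(\tilde a_i(Wt+b))_{i\le k}$, for each $b$. By Theorem~\ref{K:bmr}, the $v$-averages of
\[
 \mu\bigl(A\cap T^{-\floor{\tilde a_1(Wn+b)}}A\cap\dots\cap T^{-\floor{\tilde a_k(Wn+b)}}A\bigr)
\]
converge to $\int\E(1_A\mid\mathcal I(T))^{k+1}\,d\mu$. By H\"older's inequality, this is at least $\mu(A)^{k+1}$.

It remains to replace $\tilde a_i$ by $a_i$. For $R\ge2$, apply Theorem~\ref{K:bmr} to the single function $R\tilde a_i(Wt+b)$ and the rotation on $R$ points. It shows that the set of $n$ with
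\[
 \{\tilde a_i(Wn+b)\}\in[0,1/R)\cup[1-1/R,1)
\]
has $v$-density $2/R$. For all large $n$ outside this set, $\floor{a_i(Wn+b)}=\floor{\tilde a_i(Wn+b)}$. Letting $R\to\infty$, we see that the limit is unchanged when each $\tilde a_i$ is replaced by $a_i$. Lemma~\ref{L:transfer} completes the proof.
\end{proof}

\end{document}
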